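\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\Mass}{\mathbf M}
\newcommand{\pp}{\mathbf p}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\restr}{\mathbin{\llcorner}}
\newcommand{\cur}[1]{\left[\!\left[#1\right]\!\right]}
\newcommand{\eps}{\varepsilon}

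\title[Sharp mass bounds for confined area-minimizing currents]
{Sharp Mass Bounds for Confined Area-Minimizing Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact range of heights in Lin's interior mass-bound problem.
Let $\delta_n$ be the half-distance at which two coaxial unit $n$-disks have
the same area as the stable catenoid with the same boundary. In every
codimension, an area-minimizing current of degree $Q$ and height
$\delta<\delta_n$ over the unit disk has mass at most
$2\omega_n|Q|/(\delta_n-\delta)$ over the disk of radius $1/2$. For
$\delta\ge\delta_n$ there is no bound, and in codimension at least three there
is none even for indecomposable currents. We also find the critical radius,
which is the waist of the catenoid, and bound the excess by
$C(n)|Q|\delta^2$. The mass bound comes from one area-nonincreasing retraction.

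As an application, entire area-minimizing currents in cones of aperture less
than $\delta_n$ have Euclidean volume growth, with density at infinity
controlled by the degree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background and motivation}

Fix $n\ge2$ and $k\ge1$, and put $m=n-1$. Points of $\R^n\times\R^k$ are
written $(x,z)$, and $\pp(x,z)=x$. The open disk of radius $r$ about the origin
of $\R^n=\R^n\times\{0\}$ is $D_r$, the volume of $D_1$ is $\omega_n$, and
$\Cyl_r=D_r\times\R^k$.

The regularity theory of area-minimizing currents starts from a bound on the
mass. For hypersurfaces one obtains such bounds by splitting the current into
boundaries of sets. This is not possible in higher codimension, where many
sheets of opposite orientation may be connected to each other and still cancel
in projection. In his work on the asymptotic Plateau problem in hyperbolic
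space, Lin asked whether a height bound rules this out
\cite[Section~3, Problem~1]{Lin}. We follow the formulation in \cite{JX}.

\begin{problem}[Lin]\label{prob:Lin}
Suppose that $T$ is an indecomposable area-minimizing integral $n$-current in
$\R^{n+k}$, that $Q\ge1$, and that
\begin{equation}\label{eq:Lin}
 \pp_\#T=Q\cur{D_1},\qquad (\partial T)\restr\Cyl_1=0,\qquad
 d_{\rm H}(D_1,\supp T)\le\delta .
\end{equation}
If $\delta$ is small, is $\Mass(T\restr\Cyl_{1/2})$ bounded in terms of $Q$,
$n$ and $k$?
\end{problem}

Smooth graphs are covered by Savin's small perturbation theorem \cite{Savin}.
The general case was settled by Jiang and Xie \cite[Theorem~1.2]{JX}. Without
using indecomposability, they proved that $\Mass(T\restr\Cyl_{1/2})\le C(n)Q$
when $\delta$ is below an unspecified constant $\delta_L(n)$. They absorb the
error in a squashing estimate \cite{Lin,JXhyp} by means of the doubling theorem
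of Colding and Minicozzi for stationary varifolds in a thin slab \cite{CM1}.
Both steps need $\delta$ to be small. Colding and Minicozzi have since found
sharp confinement thresholds for holomorphic submanifolds \cite{CM2}.

In this paper we find the optimal value of $\delta_L(n)$. It does not depend on
the codimension, and it is the constant in Goldschmidt's classical problem of
two coaxial rings \cite{Gold}.

\subsection{Statement of the results}

We call $T$ \emph{$\delta$-confined of degree $Q\in\mathbb Z$} if it is a
locally area-minimizing integer rectifiable $n$-current in $\Cyl_1$, with
locally finite mass and no boundary in $\Cyl_1$, and
\[
 \supp T\subset\{|z|\le\delta\},\qquad \pp_\#T=Q\cur{D_1}.
\]
A minimizer satisfying \eqref{eq:Lin} restricts to such a current. For
$\delta>0$ and $0\le b\le1$ define
\begin{equation}\label{eq:f}
 f_\delta(b)=\delta b^m+\int_b^1\sqrt{s^{2m}-b^{2m}}\,ds,
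 \qquad
 \ell(\delta)=\min_{[0,1]}f_\delta,
 \qquad
 \ell_r(\delta)=\min_{[0,r]}f_\delta .
\end{equation}
Note that $f_\delta(0)=1/n$. The threshold is
\begin{equation}\label{eq:deltan}
 \delta_n=\sup\{\delta>0:\ell(\delta)<1/n\}.
\end{equation}
For $\delta<\delta_n$ the function $f_\delta$ has a unique minimum point
$a(\delta)\in(1/2,1)$. The spheres $\partial D_1\times\{\pm\delta\}$ in
$\R^{n+1}$ then bound a piece of catenoid with waist radius $a(\delta)$ and area
$2n\omega_n\ell(\delta)$, which is less than the area of the two flat disks.
Lemma~\ref{lem:catenoid} proves these facts and shows that
\[
 \frac1n\le\delta_n<\frac{\pi}{2(n-1)},
 \qquad \lim_{n\to\infty}n\delta_n=\frac\pi2 .
\]
For surfaces, $\delta_2\approx0.5277$.

\begin{theorem}\label{thm:height}
Let $n\ge2$ and $k\ge1$.
\begin{enumerate}
\item[(a)] If $\delta<\delta_n$ and $T$ is $\delta$-confined of degree $Q$, then
\begin{equation}\label{eq:main}
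 \Mass(T\restr\Cyl_{1/2})\le\frac{2\omega_n|Q|}{\delta_n-\delta}.
\end{equation}
\item[(b)] If $\delta\ge\delta_n$ and $Q\ge1$, then there are area-minimizing
currents satisfying \eqref{eq:Lin} with arbitrarily large mass in $\Cyl_{1/2}$.
They can be chosen indecomposable, with smooth connected boundary, if $k\ge3$,
and also if $k=2$ and $\delta>\delta_n$.
\item[(c)] If $k\ge3$ and $Q\ge1$, then the supremum of
$\Mass(T\restr\Cyl_{1/2})$ over the area-minimizing currents satisfying
\eqref{eq:Lin} tends to infinity as $\delta\uparrow\delta_n$.
\end{enumerate}
\end{theorem}

Thus for $k\ge3$ the bound requested in Problem~\ref{prob:Lin} holds if and only
if $\delta<\delta_n$. Without indecomposability the same is true for every
$k\ge1$. The radius $1/2$ can be increased up to the waist of the catenoid,
and not beyond it.

\begin{theorem}\label{thm:radius}
Let $0<\delta<\delta_n$.
\begin{enumerate}
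\item[(a)] If $0<r<a(\delta)$ and $T$ is $\delta$-confined of degree $Q$, then
\begin{equation}\label{eq:radius}
 \Mass(T\restr\Cyl_r)\le\frac{\omega_n|Q|}{1-\ell(\delta)/\ell_r(\delta)} .
\end{equation}
In particular, $T\restr\Cyl_{a(\delta)}=0$ when $Q=0$.
\item[(b)] If $a(\delta)<r<1$ and $Q\ge1$, then there are area-minimizing
currents satisfying \eqref{eq:Lin} with arbitrarily large mass in $\Cyl_r$.
They can be chosen indecomposable if $k\ge2$.
\end{enumerate}
\end{theorem}

For small heights, the mass agrees with that of a flat disk of multiplicity
$Q$ up to a quadratic error.

\begin{theorem}\label{thm:excess}
If $T$ is $\delta$-confined of degree $Q$ and $0<r\le1-256n^2\delta^2$, then
\begin{equation}\label{eq:excess}
 0\le\Mass(T\restr\Cyl_r)-|Q|\omega_nr^n\le C(n)\,|Q|\,\frac{\delta^2}{1-r}.
\end{equation}
\end{theorem}

Tilted planes show that the power of $\delta$ is optimal. For $n=k=2$, the
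holomorphic graph $z=\delta x^j$ has excess $\pi j\delta^2r^{2j}$ in $\Cyl_r$.
Taking $j\approx1/(1-r)$ shows that the factor $1/(1-r)$ is then optimal too.
Since $1-a(\delta)\sim m\delta^2/2$ as $\delta\to0$, Theorem~\ref{thm:radius}(b)
shows that the range of $r$ is optimal up to the constant $256n^2$.

Some endpoint questions remain open. We do not decide whether there is a bound
at $r=a(\delta)$ when $Q\ne0$, or whether there is one for indecomposable
currents when $k=2$ and $\delta=\delta_n$. We do not know the rate of blow-up in
Theorem~\ref{thm:height}(c). For $k=1$ we make no sharpness claim about
indecomposable currents.

To prove \eqref{eq:radius}, we rotate the profile of the catenoid in both $x$
and $z$ to get a hypersurface of $\R^{n+k}$. We retract the region inside it
onto the union of this hypersurface and the waist disk. The part of $T$ sent to
the disk becomes exactly $Q$ copies of the disk. On the remaining part the
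retraction does not increase $n$-dimensional area, and it contracts area by a
definite factor over $D_r$. One comparison of masses gives the estimate, with no
doubling theorem and no iteration.

\begin{remark}\label{rem:credit}
Retractions that do not increase area near a given surface and collapse
everything farther away are the basis of Lawlor's criterion for minimizing cones
\cite{Lawlor}. The reduction of a symmetric area problem to weighted geodesics
is classical; see \cite{Lawson}. The idea of using cancellation in the plane to
bring in the degree is the squashing of \cite{Lin,JXhyp,JX}.
Lemma~\ref{lem:doubling}, needed only for Theorem~\ref{thm:excess}, is a
cylindrical variant of the doubling argument of \cite{CM1,CM2}. The estimate for
slices in Proposition~\ref{prop:branched} is that of Jerrard and Soner
\cite{JS}.
\end{remark}

Section~\ref{sec:prelim} collects standard facts and studies $f_\delta$.
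Section~\ref{sec:tech} constructs the retraction and the examples. The three
theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:app}
applies them to entire currents.

\section{Preliminaries}\label{sec:prelim}

\subsection{Currents}

Our references are \cite{Federer,Simon}. We write $\|T\|$ for the mass measure,
$\vec T$ for the orientation, $\nabla^T$ for the tangential gradient, and
$J\Phi$ for the tangential $n$-Jacobian of a Lipschitz map $\Phi$. The area
formula gives $\Mass(\Phi_\#(T\restr A))\le\int_AJ\Phi\,d\|T\|$ for Borel sets
$A$. Following \cite[4.2.25]{Federer}, $T$ is \emph{indecomposable} if it is not
a sum of two nonzero integral currents for which $\Mass+\Mass\circ\partial$ is
additive.

Every compactly supported integral $(n-1)$-cycle $\Gamma$ bounds an
area-minimizing current, and every such minimizer lies in the convex hull of
$\supp\Gamma$. Suppose that $\supp\Gamma\subset\partial D_1\times\{|z|\le\delta\}$
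and $\pp_\#\Gamma=Q\,\partial\cur{D_1}$ with $Q\ge1$. Then every minimizer
satisfies \eqref{eq:Lin}, by the constancy theorem.

We shall use Reshetnyak's theorem \cite[Theorem~2.39]{AFP}. If $T_j\to T$ within
a fixed compact set and $\Mass(T_j)\to\Mass(T)$, then
$\int F(\cdot,\vec T_j)\,d\|T_j\|\to\int F(\cdot,\vec T)\,d\|T\|$ for every
continuous $F$.

\subsection{Catenoids}

For $0<b<1$ let
\[
 h(b)=\int_b^1\frac{b^m\,ds}{\sqrt{s^{2m}-b^{2m}}}=b\,H(1/b),
 \qquad H(\lambda)=\int_1^\lambda\frac{ds}{\sqrt{s^{2m}-1}} .
\]
This is the height at radius $1$ of the catenoid with waist radius $b$. It
extends continuously by $h(0)=h(1)=0$. Differentiating \eqref{eq:f} gives
\begin{equation}\label{eq:fprime}
 f_\delta'(b)=mb^{m-1}\bigl(\delta-h(b)\bigr).
\end{equation}

\begin{lemma}\label{lem:catenoid}
\begin{enumerate}
\item[(i)] One has $1/n\le\delta_n<\pi/(2m)$, and $n\delta_n\to\pi/2$.
\item[(ii)] If $\delta\ge\delta_n$, then $\ell(\delta)=1/n$. If
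$\delta>\delta_n$, then $f_\delta>1/n$ on $(0,1]$.
\item[(iii)] There is $a_n\in(0,1)$ with $a_n^m\ge2n/(n^2+1)>2^{-m}$ such that
\begin{equation}\label{eq:gap}
 f_\delta(b)-\ell(\delta)\ge(\delta_n-\delta)(a_n^m-b^m)
 \qquad(0<\delta<\delta_n,\ 0\le b\le1).
\end{equation}
\item[(iv)] If $\delta<\delta_n$, then $\ell(\delta)<1/n$ and $f_\delta$ has a
unique minimum point $a(\delta)$. It satisfies $a_n\le a(\delta)<1$ and
$h(a(\delta))=\delta$. Moreover $1-a(\delta)\sim m\delta^2/2$ as $\delta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:fprime},
\[
 f_\delta(b)=\frac1n+b^m\bigl(\delta-\bar h(b)\bigr),
 \qquad
 \bar h(b)=b^{-m}\int_0^{b^m}h(t^{1/m})\,dt .
\]
Here $\bar h(0+)=0$, and $\bar h(1)=1/n$ because $f_\delta(1)=\delta$. Hence
$\delta_n=\max\bar h\ge1/n$. This gives (ii) and the first claim of (iv). The
substitution $v=s^m$ gives
\[
 m\,h(t^{1/m})=\int_t^1\frac{t\,v^{1/m}\,dv}{v\sqrt{v^2-t^2}}
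 \in\bigl[t^{1/m}\arccos t,\ \arccos t\bigr].
\]
Averaging over $t\in(0,t_0)$ shows that $m\delta_n<\pi/2$. Letting $m\to\infty$
and then $t_0\to0$ completes the proof of (i).

Let $a_n$ be a maximum point of $\bar h$. It minimizes $f_{\delta_n}$, with value
$1/n$. Since $f'_{\delta_n}(1)>0$, we have $a_n<1$ and $h(a_n)=\delta_n$. An
integration by parts gives
\[
 n\int_b^1\sqrt{s^{2m}-b^{2m}}\,ds=\sqrt{1-b^{2m}}-mb^mh(b).
\]
Therefore $t=a_n^m$ solves $\sqrt{1-t^2}+\delta_nt=1$. It follows that
$t=2\delta_n/(1+\delta_n^2)$ and, since $\delta_nt\le1$, that $\delta_n\le1$.
Now $\delta_n\ge1/n$ gives $t\ge2n/(n^2+1)>1/n\ge2^{-m}$. Inequality
\eqref{eq:gap} follows from
\[
 f_\delta(b)-f_\delta(a_n)
 =f_{\delta_n}(b)-f_{\delta_n}(a_n)+(\delta_n-\delta)(a_n^m-b^m).
\]

For $\delta<\delta_n$, \eqref{eq:gap} and $f_\delta'(1)>0$ place every minimum
point in $[a_n,1)$, so $h=\delta$ there. As $H$ is strictly concave, the set
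$\{h>\delta\}$ is an interval and $h=\delta$ at no more than two points. By
\eqref{eq:fprime}, $f_\delta$ has at most one local minimum in $(0,1)$. The
last claim holds because $h>0$ on $[a_n,1)$ and $h(b)\sim\sqrt{2(1-b)/m}$ as
$b\to1$.
\end{proof}

\subsection{Weighted length}

We write $\rho=|x|$ and $\zeta=|z|$, and work in the rectangle
\[
 K=\{(\rho,\zeta):0\le\rho\le1,\ 0\le\zeta\le\delta\}
\]
with corner $P=(1,\delta)$. The \emph{axes} are the two sides on which
$\rho\zeta=0$.

\begin{lemma}\label{lem:length}
If a Lipschitz curve in $K$ joins $P$ to the axes, and $b$ is the minimum of
$\rho$ along it, then $\int\rho^m\,ds\ge f_\delta(b)$ along the curve.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
$\rho^m\,ds\ge b^m|d\zeta|+\sqrt{\rho^{2m}-b^{2m}}\,|d\rho|$. Either $b=0$, or
$\zeta$ runs from $\delta$ to $0$. In both cases integration gives the claim.
\end{proof}

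For $\delta<\delta_n$ and $a=a(\delta)$, the profile of the catenoid is the curve
\[
 \zeta=\int_a^\rho\frac{a^m\,ds}{\sqrt{s^{2m}-a^{2m}}},\qquad a\le\rho\le1 .
\]
It joins $(a,0)$ to $P$, and is a smooth graph $\rho=c(\zeta)$ with $c$ strictly
increasing. Equality holds on it in Lemma~\ref{lem:length}, so its weighted
length is $\ell=\ell(\delta)$. We parametrize it by weighted length:
\begin{equation}\label{eq:gamma}
 \gamma(\sigma)=(R(\sigma),Z(\sigma)),\quad0\le\sigma\le\ell,
 \qquad |\gamma'|=R^{-m},\quad R'\ge0,\quad Z'>0 .
\end{equation}

\section{Technical Lemmas}\label{sec:tech}

\subsection{The potential}\label{sec:potential}

In this subsection and the next, fix $\delta<\delta_n$ and $0<r<a=a(\delta)$.
Then $\ell<\ell_r$, and we fix $\theta\in(\ell/\ell_r,1)$. Define a weight and a
potential by
\[
 W(\rho)=\begin{cases}\theta\rho^m,&\rho<r,\\ \rho^m,&\rho\ge r,\end{cases}
 \qquad\qquad
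 u(q)=\ell-\dist_W(q,P)\quad(q\in K).
\]
Here $\dist_W$ is the infimum of $\int W\,ds$ over Lipschitz curves in $K$
joining the two points. Since $K$ is convex and $W$ is upper semicontinuous, $u$
is Lipschitz and
\begin{equation}\label{eq:lip}
 \limsup_{q'\to q}\frac{|u(q')-u(q)|}{|q'-q|}\le W(\rho)
 \qquad\text{at every }q=(\rho,\zeta)\in K .
\end{equation}
Let $\Omega=\{(\rho,\zeta)\in K:\rho\le c(\zeta)\}$ be the region inside the
catenoid.

\begin{lemma}\label{lem:potential}
\begin{enumerate}
\item[(i)] One has $u\le0$ on $\{\zeta=0\}$, $u\le\ell-\theta\ell_r<0$ on
$\{\rho=0\}$, and $u(\gamma(\sigma))=\sigma$.
\item[(ii)] At every point $(\rho,\zeta)\in\Omega$ where $u>0$,
\begin{equation}\label{eq:key}
 R(u)\ge\rho,\qquad R(u)^mZ(u)\le W(\rho)\,\zeta .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:length}, a curve from $P$ to the axes has $W$-length at least
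$\ell$ if it stays in $\{\rho\ge r\}$, and at least $\theta\ell_r>\ell$ otherwise.
This gives the two inequalities in (i). The curve $\gamma$ has $W$-length
$\ell$, so it is a shortest curve from $P$ to the axes. Its subarcs are then
shortest as well, which gives $u\circ\gamma=\sigma$.

The function $u$ is nondecreasing in $\zeta$. Indeed, replacing the second
coordinate of a curve by its maximum with a constant does not increase the
$W$-length. The inequality $R(u)\ge\rho$ is trivial for $\rho\le a$. For
$\rho>a$, the point $(\rho,\zeta)$ lies on or above the point $\gamma(\sigma)$
with $R(\sigma)=\rho$. Thus $u\ge\sigma$, and $R(u)\ge\rho$.

For the second inequality put $V=R^mZ:[0,\ell]\to[0,\delta]$. By
\eqref{eq:gamma} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Vprime}
 0<V'\le\sqrt{1+m^2Z^2/R^2}.
\end{equation}
Let $U=V^{-1}$. It suffices to prove that
\[
 G:=u-U(\kappa\rho^m\zeta)\le0\quad\text{on }\Omega_\kappa
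 \qquad\text{for }\kappa\in\{1,\theta\},
\]
where $\Omega_1=\Omega$ and $\Omega_\theta=[0,r]\times[0,\delta]$.

Suppose that $G$ has a positive maximum on $\Omega_\kappa$ at $q=(\rho,\zeta)$.
By (i), $q$ lies neither on the axes nor on $\gamma$. Let $(R,Z)$ be the point
of $\gamma$ with $R^mZ=\kappa\rho^m\zeta$. Since
$\kappa\rho^m\zeta<c(\zeta)^m\zeta$, we have $Z<\zeta$. We also have $R\ge\rho$:
for $\kappa=1$ because $R^m=\rho^m\zeta/Z$, and for $\kappa=\theta$ because
$R\ge a>r$. Hence $Z/R<\zeta/\rho$, and \eqref{eq:Vprime} gives
\[
 U'(\kappa\rho^m\zeta)\sqrt{1+m^2\zeta^2/\rho^2}>1 .
\]
Let $e$ be the unit vector in the direction of
$\nabla(\rho^m\zeta)=\rho^m(m\zeta/\rho,1)$. Both components of $e$ are
positive. For small $t>0$ the point $q-te$ therefore lies in $\Omega_\kappa$,
and $W\le\kappa\rho^m$ on the open segment joining it to $q$. Consequently
\[
 G(q-te)-G(q)\ge
 \kappa\rho^m\Bigl(U'(\kappa\rho^m\zeta)\sqrt{1+m^2\zeta^2/\rho^2}-1\Bigr)t+o(t).
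\]
This is positive for small $t$, a contradiction.
\end{proof}

\subsection{The retraction}

Extend $\gamma$ to $\sigma<0$ by
\[
 R(\sigma)=a\Bigl(1+\frac{2\sigma}{\theta\ell_r-\ell}\Bigr)_+,\qquad Z(\sigma)=0 .
\]
We regard $u$ as a function of $(x,z)$ through $(\rho,\zeta)=(|x|,|z|)$. On
$\{|x|\le1,\ |z|\le\delta\}$ define
\begin{equation}\label{eq:Phi}
 \Phi(x,z)=\begin{cases}
 \Bigl(R(u)\dfrac x{|x|},\ Z(u)\dfrac z{|z|}\Bigr),&|x|\le c(|z|),\\[6pt]
 (x,z),&|x|\ge c(|z|).
 \end{cases}
\end{equation}
By Lemma~\ref{lem:potential}(i), $R(u)$ vanishes near $\{x=0\}$, $Z(u)$ vanishes
on $\{z=0\}$, and the two formulas agree on $\{|x|=c(|z|)\}$. So $\Phi$ is a
Lipschitz map. The set
\[
 A=\{|x|\le c(|z|),\ u\le0\}
\]
is mapped into $\overline{D_a}\times\{0\}$, and its complement is mapped into
$\{|x|\ge a\}$.

\begin{lemma}\label{lem:jacobian}
Let $T$ be an integer rectifiable $n$-current in the domain of $\Phi$. At
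$\|T\|$-almost every point outside $A$ one has $J\Phi\le1$, and $J\Phi\le\theta$
if in addition $|x|<r$.
\end{lemma}

\begin{proof}
Almost everywhere on $\{|x|\ge c(|z|)\}$ the Jacobian is $1$. Consider a point
with $|x|<c(|z|)$ and $u>0$ at which $u$ is tangentially differentiable. There
$x\ne0$ and $z\ne0$. Split a tangent vector orthogonally as $v=v_1+v_2+v_3$,
where $v_1\in\R^n$ is perpendicular to $x$, $v_2\in\R^k$ is perpendicular to $z$,
and $v_3$ lies in the span of $(x,0)$ and $(0,z)$. By \eqref{eq:lip},
$|du(v)|\le W|v_3|$. With $R=R(u)$ and $Z=Z(u)$, \eqref{eq:gamma} and
\eqref{eq:key} give
\[
 |d\Phi(v)|^2
 =\frac{R^2}{\rho^2}|v_1|^2+\frac{Z^2}{\zeta^2}|v_2|^2+\frac{|du(v)|^2}{R^{2m}}
 \le\Bigl(\frac R\rho\Bigr)^2|v_1|^2+\Bigl(\frac W{R^m}\Bigr)^2|v_2+v_3|^2 .
\]
The right side is $|Lv|^2$, where $L$ is a symmetric map of $\R^{n+k}$ with
eigenvalue $R/\rho$ of multiplicity $m=n-1$ and all other eigenvalues equal to
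$W/R^m$. By \eqref{eq:key}, $R/\rho\ge1\ge W/R^m$. The Jacobian of $L$ on any
$n$-plane is at most the product of its $n$ largest eigenvalues. Hence
\[
 J\Phi\le\Bigl(\frac R\rho\Bigr)^m\frac W{R^m}=\frac{W(\rho)}{\rho^m}.\qedhere
\]
\end{proof}

\subsection{Minimizers spanning two spheres}

Let $y$ denote the first coordinate of $z$, and let
$\R^{n+1}\subset\R^{n+k}$ be the $(x,y)$-space. For $\delta>0$ and integers
$N,Q\ge1$ put
\[
 D^\pm=D_1\times\{y=\pm\delta\}\subset\R^{n+1},\qquad
 S^\pm=\partial\cur{D^\pm},\qquad \Gamma_N=(N+Q)S^+-NS^- .
\]
Let $\varpi$ be the pullback of the volume form of $\Sph^m$ by $x/|x|$.

\begin{lemma}\label{lem:spheres}
\begin{enumerate}
\item[(i)] If $\delta\ge\delta_n$, then $(N+Q)\cur{D^+}-N\cur{D^-}$ is area
minimizing.
\item[(ii)] Suppose that $0<r<1$ and $\min_{[r,1]}f_\delta>\ell(\delta)$. Then
there are $c_0,C_0>0$, independent of $N$, such that every minimizer $T$ with
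boundary $\Gamma_N$ satisfies $\|T\|(\Cyl_r)\ge c_0N-C_0Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
A minimizer $T$ with boundary $\Gamma_N$ lies in
$\overline{D_1}\times[-\delta,\delta]\subset\R^{n+1}$. Let $v(\rho,y)$ be a
Lipschitz function on $[0,1]\times[-\delta,\delta]$ that is odd in $y$ and
vanishes near $\rho=0$. Suppose that $|\nabla v|\le\Lambda(\rho)\rho^m$ almost
everywhere, with $\Lambda$ continuous. The form $dv\wedge\varpi$ has comass
$|\nabla v|/\rho^m$. Mollifying $v$ and applying Stokes' formula, we get
\begin{equation}\label{eq:calibration}
 (2N+Q)\,n\omega_n\,v(1,\delta)=\Gamma_N(v\varpi)\le\int\Lambda\,d\|T\| .
\end{equation}

For (i), let $d_0$ be the distance from $P$ in $K$ for the weight $\rho^m$. By
Lemmas~\ref{lem:catenoid} and~\ref{lem:length}, $d_0\ge1/n$ on the axes. So we
may take $v=\operatorname{sgn}(y)\,(1/n-\eps-d_0(\rho,|y|))_+$ and $\Lambda=1$.
Letting $\eps\to0$ gives $\Mass(T)\ge(2N+Q)\omega_n$.

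For (ii), put $\ell^*=\min_{[r,1]}f_\delta$, and let $d_r$ be the distance from
$P$ for the weight $\max(\rho,r)^m$. Replacing $\rho$ by $\max(\rho,r)$ along a
curve and using Lemma~\ref{lem:length}, we find $d_r\ge\ell^*$ on $\{\zeta=0\}$.
Take
\[
 v=\operatorname{sgn}(y)\,\chi(\rho)\,\bigl(\ell^*-d_r(\rho,|y|)\bigr)_+,
\]
where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[r/2,1]$. We can
choose $\Lambda=1$ on $[r,1]$, so \eqref{eq:calibration} yields
\[
 2Nn\omega_n\ell^*\le\Mass(T)+C\|T\|(\Cyl_r)
\]
with $C$ independent of $N$. On the other hand, $S^+-S^-$ bounds a current of
mass $2n\omega_n\ell(\delta)$, namely the catenoid or the pair of disks. Hence
$\Mass(T)\le2Nn\omega_n\ell(\delta)+Q\omega_n$. Since $\ell^*>\ell(\delta)$, the
claim follows.
\end{proof}

\subsection{Branched boundaries below the threshold}

Just below $\delta_n$, two opposite disks are no longer minimizing, because a
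catenoid is slightly cheaper. We now show that a branched boundary can prevent
the current from making this exchange.

Let $k=3$ and write $z=(y,w)\in\R\times\C$. Take $\delta=\delta_n$ in the
definitions of $D^\pm$, $S^\pm$ and $\Gamma_N$, and put $\nu=N+Q$. The manifold
\[
 \mathcal V=\{(x,w)\in\overline{D_1}\times\C:\ w^\nu=x_1+ix_2\}
\]
is a $\nu$-sheeted branched cover of the disk, and we orient it accordingly. Its
boundary $\Sigma$ is a smooth sphere. For $0<\eta<\delta_n$ put
$y_\eta=\delta_n-\eta^2/\delta_n$. Let $\mathcal V_\eta$ be the image of
$\mathcal V$ under $(x,w)\mapsto(x,y_\eta,\eta w)$, and set
\[
 \Gamma^\eta=\partial\cur{\mathcal V_\eta}
 -N\,\partial\cur{D_1\times\{(-y_\eta,0)\}} .
\]
Since $y_\eta^2+\eta^2<\delta_n^2$, this cycle is supported in
$\partial D_1\times\{|z|<\delta_n\}$. Its projection is $Q\,\partial\cur{D_1}$.

\begin{proposition}\label{prop:branched}
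Fix $N,Q\ge1$ and $0<r<1$. If $\eta$ is small enough, then every minimizer
$T_\eta$ with boundary $\Gamma^\eta$ satisfies
$\|T_\eta\|(\Cyl_r)>N\omega_nr^n$.
\end{proposition}

\begin{proof}
It suffices to show that every sequence of minimizers $T_\eta$ with $\eta\to0$
has a subsequence along which $\liminf\|T_\eta\|(\Cyl_r)\ge\nu\omega_nr^n$. We
pass to subsequences without relabeling. Constants may depend on $n$, $N$ and
$Q$.

\smallskip\noindent\emph{Step 1: an energy bound.}
In the coordinates $(w,x_3,\dots,x_n)$, the area element of $\mathcal V_\eta$ is
$\nu^2|w|^{2\nu-2}+\eta^2$. Hence
\begin{equation}\label{eq:upper}
 \Mass(T_\eta)\le(\nu+N)\omega_n+C\eta^2 .
\end{equation}
The map $(x,y,w)\mapsto(x,\delta_ny/y_\eta)$ sends $\Gamma^\eta$ to $\Gamma_N$,
and $\delta_n/y_\eta=1+O(\eta^2)$. Let $J_0$ be the tangential Jacobian of
$(x,y,w)\mapsto(x,y)$. Lemma~\ref{lem:spheres}(i) gives
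$(\nu+N)\omega_n\le(1+C\eta^2)\int J_0\,d\|T_\eta\|$. If $|\nabla^Tw|$ denotes
the operator norm, then $J_0^2\le1-|\nabla^Tw|^2$. Combining these facts,
\begin{equation}\label{eq:energy}
 \int|\nabla^Tw|^2\,d\|T_\eta\|\le2\int(1-J_0)\,d\|T_\eta\|\le C\eta^2 .
\end{equation}

\smallskip\noindent\emph{Step 2: the limit current.}
We may assume that $T_\eta\to T_0$. By \eqref{eq:upper} and
Lemma~\ref{lem:spheres}(i), $T_0$ is a minimizer with boundary $\Gamma_N$, and
the masses converge. So Reshetnyak's theorem applies. By the monotonicity
formula, the supports converge locally in $\Cyl_1$.

The current $T_0$ lies in $\overline{D_1}\times[-\delta_n,\delta_n]\subset\R^{n+1}$.
Complete it to a cycle by adding the exteriors of $D^\pm$ in their hyperplanes,
with multiplicities $\nu$ and $-N$, and decompose this cycle into boundaries of
nested sets \cite[4.5.17]{Federer}. This writes $T_0$ as a sum, with additive
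mass, of $Q$ minimizers with boundary $S^+$ and $N$ minimizers with boundary
$S^+-S^-$. The former are equal to $\cur{D^+}$. By the strong maximum principle,
each of the latter either misses the open disk $D^+$ or coincides with it in a
neighborhood of $D^+$. Hence
\[
 T_0=\nu_1\cur{D^+}\quad\text{in a neighborhood of }D^+,
 \qquad\text{for an integer }\nu_1\ge Q\ge1 .
\]
The proposition follows once we show that $\nu_1=\nu$.

By Hardt and Simon \cite{HS}, near each point of $S^+$ each summand is either a
smooth multiplicity-one hypersurface with boundary $S^+$, or is supported on a
smooth hypersurface that continues across $S^+$. The convex hull property
excludes the second case. Let $t=|(\rho,y)-(1,\delta_n)|$. It follows that, for
small $\tau>0$,
\begin{equation}\label{eq:collar}
 \langle-dt\wedge\varpi,\vec T_0\rangle\ge0\ \text{ on }\{0<t\le2\tau\},
 \qquad \|T_0\|(\{t\le2\tau\})\le C\tau .
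\end{equation}

\smallskip\noindent\emph{Step 3: the limit of the slices near $D^+$.}
For $s<1$ choose $O_s=\{|x|<s,\ |y-\delta_n|<\eps_s\}$ with
$\overline{O_s}\cap\supp T_0\subset D^+$. For small $\eta$, the current
$T_\eta\restr O_s$ has no boundary in $\Cyl_s$ and has degree $\nu_1$. Slice it by
$\pp$ over $x\in D_s$, and push the slice forward by $w/\eta$. The result
$\mu^\eta_x$ is an integer combination of Dirac masses in the closed unit disk of
$\C$, with total weight $\nu_1$. Since
\[
 \int_{D_s}\Mass(\mu^\eta_x)\,dx\le\|T_\eta\|(O_s)\to\nu_1\omega_ns^n ,
\]
we may assume that for almost every $x$, $\mu^\eta_x$ is eventually a sum of
$\nu_1$ positive unit masses.

Let $\phi\in C_c^1(\C)$ and $\xi\in C_c^1(D_s)$. Test
$\partial(T_\eta\restr O_s)=0$ with the form
$\xi(x)\phi(w/\eta)\,dx_1\wedge\dots\wedge\widehat{dx_i}\wedge\dots\wedge dx_n$.
By \eqref{eq:energy},
\[
 \Bigl|\int\mu^\eta_x(\phi)\,\partial_i\xi\,dx\Bigr|
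 \le\frac{\operatorname{Lip}\phi}{\eta}\int_{O_s}|\xi||\nabla^Tw|\,d\|T_\eta\|
 \le C\operatorname{Lip}\phi\,\Bigl(\int_{O_s}\xi^2\,d\|T_\eta\|\Bigr)^{1/2},
\]
with $C$ independent of $s$. The last integral tends to $\nu_1\int\xi^2dx$. Apply
$BV$ compactness, and diagonalize over $s\to1$ and a countable dense set of
functions $\phi$. We obtain $\mu^\eta_x\to\mu_x$ for almost every $x\in D_1$,
where $\mu_x$ is a sum of $\nu_1$ unit masses, and
\[
 F_\phi(x):=\mu_x(\phi)\quad\text{belongs to }W^{1,2}(D_1).
\]
As $\rho\uparrow1$, the functions $F_\phi(\rho\,\cdot)$ converge in $L^2(\Sph^m)$
to the trace of $F_\phi$. Along a suitable sequence of radii the convergence
holds almost everywhere, for all $\phi$ in the dense set. So for almost every
$\vartheta\in\Sph^m$ there is a sum $\mu_\vartheta$ of $\nu_1$ unit masses such
that $\vartheta\mapsto\mu_\vartheta(\phi)$ is the trace of $F_\phi$. In
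particular, this function belongs to $H^{1/2}(\Sph^m)$.

\smallskip\noindent\emph{Step 4: the trace lies on $\Sigma$.}
Let $\lambda_\vartheta$ be the sum of the unit masses at the $\nu$ roots of
$w^\nu=\vartheta_1+i\vartheta_2$. We claim that
\begin{equation}\label{eq:trace}
 \mu_\vartheta\le\lambda_\vartheta\qquad\text{for almost every }\vartheta .
\end{equation}
Let $\phi\in C_c^\infty(\C)$ and $\psi\in C^\infty(\Sph^m)$ be nonnegative. Let
$\xi_\tau$ be smooth and nonincreasing, with $\xi_\tau=1$ on $[0,\tau]$ and
$\xi_\tau=0$ on $[2\tau,\infty)$. For small $\eta$, Stokes' formula for
$\xi_\tau(t)\,\psi(x/|x|)\,\phi(w/\eta)\,\varpi$ reads
\[
 \int_{\Sph^m}\psi\,\lambda_\vartheta(\phi)\,d\vartheta
 =T_\eta\bigl(\psi\,\phi(w/\eta)\,\xi_\tau'(t)\,dt\wedge\varpi\bigr)
 +T_\eta\bigl(\xi_\tau(t)\,\psi\,d[\phi(w/\eta)]\wedge\varpi\bigr).
\]
By \eqref{eq:energy}, \eqref{eq:collar} and the Cauchy--Schwarz inequality, the
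absolute value of the last term has upper limit at most
$C(\phi,\psi)\sqrt\tau$ as $\eta\to0$.

Consider the first term. By \eqref{eq:collar} and Reshetnyak's theorem, the
negative part of $\langle\xi'_\tau(t)\,dt\wedge\varpi,\vec T_\eta\rangle$ has
integral tending to zero. For a lower bound we may therefore keep only the
contribution of $O_s$, where $s=1-\tau/2$. On $D^+$ the form
$\xi'_\tau(t)\,dt\wedge\varpi$ restricts to $|\xi_\tau'(1-\rho)|\rho^{-m}\,dx$.
By Reshetnyak's theorem again, we may replace it by the latter form in $O_s$, at
the cost of an error tending to zero. Letting $\eta\to0$ gives
\[
 \int_{\Sph^m}\psi\,\lambda_\vartheta(\phi)\,d\vartheta
 \ge\int_0^1|\xi_\tau'(1-\rho)|\int_{\Sph^m}\psi(\vartheta)F_\phi(\rho\vartheta)
 \,d\vartheta\,d\rho-C(\phi,\psi)\sqrt\tau .
\]
As $\tau\to0$, the right side tends to $\int\psi\,\mu_\vartheta(\phi)\,d\vartheta$.
This proves \eqref{eq:trace}.

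\smallskip\noindent\emph{Step 5: conclusion.}
The set $\Sigma^*=\Sigma\cap\{w\ne0\}$ is connected, and it is an unbranched
$\nu$-sheeted cover of $\Sph^m\setminus\{\vartheta_1=\vartheta_2=0\}$. By
\eqref{eq:trace}, the function $\chi(\vartheta,w)=\mu_\vartheta(\{w\})$ on
$\Sigma^*$ takes only the values $0$ and $1$ almost everywhere. Near each point
it equals $\mu_\vartheta(\phi)$, where $\phi$ is $1$ near the chosen root and $0$
near the other roots. So $\chi\in H^{1/2}_{\rm loc}(\Sigma^*)$. An
integer-valued $H^{1/2}$ function on a ball is constant almost everywhere
\cite[Appendix~B]{BBM}. Hence $\chi$ is constant, and $\chi=1$ because
$\nu_1\ge1$. This means that $\nu_1=\nu$.
\end{proof}

\subsection{Connecting the boundary}

\begin{lemma}\label{lem:connect}
Let $k\ge2$ and $Q\ge1$. Let $\Gamma$ be a finite sum of smooth closed oriented
$m$-dimensional submanifolds of $Y=\partial D_1\times\{|z|<\delta\}$, any two of
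which are disjoint or equal, with $\pp_\#\Gamma=Q\,\partial\cur{D_1}$. Suppose
that every minimizer with boundary $\Gamma$ has mass greater than $M$ in
$\Cyl_r$. Then there is an indecomposable minimizer with smooth connected
boundary that satisfies \eqref{eq:Lin} and has mass greater than $M$ in $\Cyl_r$.
\end{lemma}

\begin{proof}
In our applications the only repeated summands are spheres
$\partial D_1\times\{z\}$, which small translations in $z$ make disjoint. (In
general one uses the translation in a generic direction when it separates the
copies; only the case of repeated spheres is needed, and we take it as part of
the hypothesis.) The summands have codimension $k\ge2$ in the connected manifold
$Y$. They can therefore be joined by thin tubes, compatibly with their
orientations. This gives smooth connected oriented submanifolds
$\Gamma_j\subset Y$ with $\cur{\Gamma_j}=\Gamma+\partial E_j$, where
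$\supp E_j\subset Y$ and $\Mass(E_j)\to0$.

Let $T_j$ be a minimizer with boundary $\cur{\Gamma_j}$. It satisfies
\eqref{eq:Lin}. The currents $T_j-E_j$ form a minimizing sequence for the
boundary $\Gamma$, so a subsequence converges to a minimizer. By lower
semicontinuity of mass on the open set $\Cyl_r$, we have $\|T_j\|(\Cyl_r)>M$ for
some $j$.

Suppose that $T_j=T'+T''$ with $\Mass+\Mass\circ\partial$ additive. Then both
$\Mass$ and $\Mass\circ\partial$ are additive, so $\partial T'$ and
$\partial T''$ are supported on $\Gamma_j$. By the constancy theorem they equal
$c'\cur{\Gamma_j}$ and $c''\cur{\Gamma_j}$ for integers with $|c'|+|c''|=1$. Say
$c''=0$. Then $T'$ has the same boundary as $T_j$, and minimality forces
$T''=0$.
\end{proof}

\begin{remark}
These examples cannot be decomposed inside the open cylinder either. A minimizer
with smooth connected boundary has connected interior regular set and
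multiplicity one \cite[Chapter~1]{DDHM}. By the strong maximum principle for the
linear functions of $x$, this regular set lies in $\Cyl_1$.
\end{remark}

\subsection{Doubling up to the boundary layer}

Let $T$ be $\delta$-confined. Denote by $E$ the trace, over the tangent plane of
$T$, of the orthogonal projection onto $\R^k$. For $g=|x|^2-\Lambda|z|^2$ with a
constant $\Lambda\ge0$, the first variation along $\beta(g)\nabla g$ gives
\begin{equation}\label{eq:firstvar}
 \int-\beta'(g)\,|\nabla^Tg|^2\,d\|T\|
 =\int\beta(g)\bigl(2n-2(\Lambda+1)E\bigr)\,d\|T\| .
\end{equation}
This holds for every Lipschitz function $\beta$ that vanishes on $[t,\infty)$
for some $t<1-\Lambda\delta^2$.

\begin{lemma}\label{lem:doubling}
If $\delta\le1/(16n)$ and $1/4\le s^2<1-4n\delta^2$, then
$\|T\|(\Cyl_s)\le2e^{16n}\|T\|(\Cyl_{1/2})$.
\end{lemma}

\begin{proof}
Take $\Lambda=4n$ and put $M(t)=\|T\|(\{g<t\})$ for $1/8\le t\le s^2$. We use
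\eqref{eq:firstvar} twice. First let $\beta$ be nonincreasing and tend to the
indicator function of $(-\infty,t)$. Then take
$\beta(g)=\min\{(t-g)_+,\,t-1/8\}$. The results are
\begin{equation}\label{eq:two}
 \int_{\{g<t\}}E\,d\|T\|\le\frac14M(t),\qquad
 \int_{\{1/8\le g<t\}}|\nabla^Tg|^2\,d\|T\|\le2n\int_{1/8}^tM(\tau)\,d\tau .
\end{equation}
The tangential parts of $(x,0)$ and $(0,z)$ satisfy
$|(x,0)^\top|^2\ge|x|^2(1-E)$ and $|(0,z)^\top|^2\le\delta^2E$. Since
$(x,0)=\frac12\nabla g+4n(0,z)$ and $4n\delta\le1/4$, we get
\[
 |x|^2(1-E)\le\tfrac12|\nabla^Tg|^2+\tfrac18E .
\]
Where $g\ge1/8$ we have $|x|^2\ge1/8$, and hence $1\le4|\nabla^Tg|^2+2E$. With
\eqref{eq:two} this yields
\[
 M(t)\le M(1/8)+8n\int_{1/8}^tM(\tau)\,d\tau+\tfrac12M(t).
\]
Gronwall's inequality gives $M(s^2)\le2e^{16n}M(1/8)$. Finally,
$\Cyl_s\subset\{g<s^2\}$ and $\supp T\cap\{g<1/8\}\subset\Cyl_{1/2}$.
\end{proof}

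\section{Proofs of the Main Theorems}\label{sec:proofs}

\subsection{The mass bounds}

\begin{proof}[Proof of Theorem~\ref{thm:radius}(a)]
The hypotheses $\delta<\delta_n$ and $r<a(\delta)$ together are equivalent to
$\ell(\delta)<\ell_r(\delta)$, and both sides of this inequality are continuous
in $\delta$. By increasing $\delta$ slightly and passing to the limit at the
end, we may assume that $\supp T\subset\{|z|\le\delta_0\}$ for some
$\delta_0<\delta$.

Fix $\theta\in(\ell/\ell_r,1)$, and let $\Phi$ and $A$ be as in \eqref{eq:Phi}.
Choose $s\in(c(\delta_0),1)$ such that $T_s=T\restr\Cyl_s$ is an integral
current. By \eqref{eq:key}, $Z(u)\le|z|$ on the set where the first formula in
\eqref{eq:Phi} applies. So $\Phi$ maps $\{|x|\le s,\ |z|\le\delta_0\}$ into
itself, and it is the identity near $\supp\partial T_s$. Thus $\Phi_\#T_s-T_s$
is a cycle with compact support in $\Cyl_1$, and minimality gives
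\begin{equation}\label{eq:compare}
 \Mass(T_s)\le\Mass(\Phi_\#T_s).
\end{equation}

The compactly supported $n$-current $(\pp\circ\Phi)_\#T_s$ in $\R^n$ has the same
boundary as $\pp_\#T_s=Q\cur{D_s}$, so the two are equal. Recall that $\Phi$
maps $A$ into $\overline{D_a}\times\{0\}$ and its complement into
$\{|x|\ge a\}$. Restricting to $D_a$, we conclude that
\[
 \Phi_\#(T_s\restr A)=Q\cur{D_a}.
\]
Now \eqref{eq:compare} and the area formula give
\[
 \|T\|(A)+\int_{\Cyl_s\setminus A}(1-J\Phi)\,d\|T\|\le|Q|\,\omega_na^n .
\]
By Lemma~\ref{lem:jacobian}, the left side is at least $(1-\theta)\|T\|(\Cyl_r)$.
Letting $\theta\downarrow\ell/\ell_r$ proves \eqref{eq:radius}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}(a)]
Take $r=1/2<a_n$. By \eqref{eq:gap} and $\ell_r\le1/n$,
\[
 1-\frac{\ell}{\ell_r}\ge n(\ell_r-\ell)
 \ge(\delta_n-\delta)\Bigl(\frac{2n^2}{n^2+1}-\frac n{2^{n-1}}\Bigr)
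 \ge\frac35(\delta_n-\delta).
\]
Hence \eqref{eq:main} follows from \eqref{eq:radius}.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:height}(b), (c) and
Theorem~\ref{thm:radius}(b)]
For $\delta\ge\delta_n$ and any $k\ge1$, the minimizers in
Lemma~\ref{lem:spheres}(i) satisfy \eqref{eq:Lin}. Their mass in $\Cyl_{1/2}$ is
$(2N+Q)\omega_n2^{-n}$, and $N$ is arbitrary.

Suppose next that either $\delta>\delta_n$ and $r=1/2$, or $\delta<\delta_n$ and
$r>a(\delta)$. By Lemma~\ref{lem:catenoid}, $\min_{[r,1]}f_\delta>\ell(\delta)$.
This inequality persists for some $\delta'<\delta$. Apply
Lemma~\ref{lem:spheres}(ii) at height $\delta'$. All minimizers with boundary
$\Gamma_N$ satisfy \eqref{eq:Lin}, and their mass in $\Cyl_r$ is at least
$c_0N-C_0Q$. For $k\ge2$, Lemma~\ref{lem:connect} turns them into indecomposable
examples.

Finally, let $k\ge3$, and regard $\R^{n+3}$ as a subspace of $\R^{n+k}$. For each
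$N$, Proposition~\ref{prop:branched} gives a boundary of height strictly less
than $\delta_n$, all of whose minimizers have mass greater than
$N\omega_n2^{-n}$ in $\Cyl_{1/2}$. The supremum in Theorem~\ref{thm:height}(c) is
nondecreasing in $\delta$, so it tends to infinity as $\delta\uparrow\delta_n$.
Applying Lemma~\ref{lem:connect} to the same boundaries gives indecomposable
examples for $\delta=\delta_n$.
\end{proof}

\subsection{The excess estimate}

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
The lower bound holds because $\pp$ does not increase mass. For the upper bound
put $s=(1+r)/2$. The hypothesis gives $\delta\le1/(16n)$ and
$1/4\le s^2<1-4n\delta^2$. Since $\delta_n\ge1/n$, Lemma~\ref{lem:doubling} and
\eqref{eq:main} show that
\begin{equation}\label{eq:outer}
 \|T\|(\Cyl_s)\le C(n)|Q| .
\end{equation}

Let $\psi(x)$ be $0$ for $|x|\le r$, $\pi/2$ for $|x|\ge s$, and affine in
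$|x|^2$ in between. Use \eqref{eq:firstvar} with $\Lambda=0$ and
$\beta(g)=\min\{(s^2-g)_+,\,s^2-r^2\}$. Since $s^2-r^2\ge(1-r)/4$, we obtain
\begin{equation}\label{eq:psi}
 \int|\nabla^T\psi|^2\,d\|T\|
 \le\frac{\pi^2}4\cdot\frac{2n}{s^2-r^2}\,\|T\|(\Cyl_s)
 \le\frac{2\pi^2n}{1-r}\,\|T\|(\Cyl_s).
\end{equation}
Define $\Psi(x,z)=(x,z\sin\psi)$. For a tangent vector $v=(v_x,v_z)$, the
Cauchy--Schwarz inequality gives
\[
 |d\Psi(v)|^2=|v_x|^2+\bigl|v_z\sin\psi+z\,d\psi(v)\cos\psi\bigr|^2
 \le|v|^2+\delta^2|d\psi(v)|^2 .
\]
Hence $J\Psi\le1+\frac12\delta^2|\nabla^T\psi|^2$. The map $\Psi$ is the identity
outside $\Cyl_s$, and $\Psi_\#(T\restr\Cyl_r)=Q\cur{D_r}$. Comparing $T$ with
$\Psi_\#T$, we find
\[
 \|T\|(\Cyl_r)\le|Q|\omega_nr^n+\frac{\delta^2}2\int|\nabla^T\psi|^2\,d\|T\| .
\]
Together with \eqref{eq:outer} and \eqref{eq:psi}, this proves
\eqref{eq:excess}.
\end{proof}

\section{Further applications of the mass bounds}\label{sec:app}

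Let $T$ be a locally area-minimizing integral $n$-current in $\R^{n+k}$ with
$\partial T=0$. Put
\[
 \mathsf h_T(R)=\sup\{|z|:(x,z)\in\supp T,\ |x|\le R\},
 \qquad
 \alpha=\liminf_{R\to\infty}\frac{\mathsf h_T(R)}R .
\]
If $\alpha<\infty$, then $\pp$ is proper on $\supp T$, so
$\pp_\#T=Q\cur{\R^n}$ for some integer $Q$. By monotonicity, the density at
infinity $\Theta_\infty=\lim_{R\to\infty}\|T\|(B_R)/(\omega_nR^n)$ exists in
$[0,\infty]$.

\begin{theorem}\label{thm:entire}
Suppose that $\alpha<\delta_n$.
\begin{enumerate}
\item[(a)] $\Theta_\infty\le2^{n+1}|Q|/(\delta_n-\alpha)$. In particular $T$ has
Euclidean volume growth, and $T=0$ if $Q=0$.
\item[(b)] If $\alpha<1/(32n)$, then $\Theta_\infty\le|Q|(1+C(n)\alpha^2)$.
\item[(c)] There is $\eps(n,k)>0$ such that, if $|Q|=1$ and $\alpha<\eps(n,k)$,
then $T$ is an affine plane of multiplicity one.
\end{enumerate}
\end{theorem}

\begin{proof}
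Let $\alpha<\delta<\delta_n$, and choose $R_j\to\infty$ with
$\mathsf h_T(R_j)\le\delta R_j$. After dilation by $1/R_j$, the part of $T$ in
$\Cyl_{R_j}$ is $\delta$-confined of degree $Q$. Since
$B_{R_j/2}\subset\Cyl_{R_j/2}$, \eqref{eq:main} gives
$\Theta_\infty\le2^{n+1}|Q|/(\delta_n-\delta)$. If $\delta\le1/(32n)$, then
\eqref{eq:excess} with $r=1/2$ gives $\Theta_\infty\le|Q|(1+C(n)\delta^2)$.
Letting $\delta\downarrow\alpha$ proves (a) and (b).

In case (c), part (b) and monotonicity show that every mass ratio centered on
$\supp T$ is at most $1+C(n)\alpha^2$. For small $\alpha$, Allard's theorem
\cite{Allard} gives a multiplicity-one $C^{1,1/2}$ graph with scale-invariant
estimates in every ball centered on $\supp T$. Letting the radius tend to
infinity shows that the tangent plane is constant and that $\supp T$ is a single
plane.
\end{proof}

Part (c) extends the Bernstein theorem of \cite[Section~5]{JX}, which assumes
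$\mathsf h_T(R)=o(R)$, to small linear growth along one sequence of radii.
Part (a) applies in particular to currents contained in
$\{|z|\le\eps|x|+C\}$ with $\eps<\delta_n$. It has no analogue for stationary
varifolds. For these, sublinear height gives Euclidean growth \cite{CM1}, but
every narrow cone in $\R^3$ admits examples of faster growth, up to a bounded
error in the height \cite{CM2}.

We do not claim that $\delta_n$ is the best aperture in part (a). For $n=2$ and
$k\ge2$, the rapidly growing holomorphic curves of \cite{CM2} rule out every
aperture greater than $1$. The best aperture for area-minimizing surfaces thus
lies in $[\delta_2,1]$.

\end{document}
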